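\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Non-symmetric vortices of degree one for two-component Ginzburg--Landau systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider entire solutions in $\RR^2$, with finite potential energy, of the Ginzburg--Landau system for $\Psi=(\psi_+,\psi_-)\in\CC^2$. For the scalar equation, Mironescu proved that every such solution of degree one is the symmetric vortex. We show that this fails for the system. As the coupling approaches the miscibility threshold, the number of inequivalent non-symmetric solutions of degree $[1,0]$ tends to infinity, whatever the other coefficients. The same is true in each degree $[n,0]$, $n\ge1$, and in degree $[1,1]$ when the two self-interaction coefficients differ. For weak coupling, on the other hand, every solution of degree $[1,0]$ is symmetric. The new vortices contain a ring of harmonic spheres, and are found by reduction to a one-dimensional variational problem with a free jump.
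\end{abstract}

\section{Introduction}

This paper concerns entire solutions $\Psi=(\psi_+,\psi_-):\RR^2\to\CC^2$ of the coupled Ginzburg--Landau equations
\begin{equation}\label{eqns}
\left.
\begin{gathered}
-\Delta\psi_{+}+[A_{+}(|\psi_{+}|^{2}-t^2_{+})+B(|\psi_{-}|^{2}-t^2_{-})]\psi_{+}=0,\\
-\Delta\psi_{-}+[A_{-}(|\psi_{-}|^{2}-t^2_{-})+B(|\psi_{+}|^{2}-t^2_{+})]\psi_{-}=0,
\end{gathered}
\right\}
\end{equation}
which describe vortex cores in two-component Bose--Einstein condensates. The coefficients will always satisfy
\begin{equation*}
A_\pm>0,\qquad t_\pm>0,\qquad B^2<A_+A_-. \tag{H}
\end{equation*}
The associated energy density is $\frac12|\nabla\Psi|^2+\frac14F(\Psi)$, where
$$
F(\Psi)=A_{+}(|\psi_{+}|^{2}-t^2_{+})^{2}+A_{-}(|\psi_{-}|^{2}-t^2_{-})^{2}+2B(|\psi_{+}|^{2}-t^2_{+})(|\psi_{-}|^{2}-t^2_{-}).
$$
By a {\em vortex solution} we mean a smooth solution of \eqref{eqns} in $\RR^2$ with $F(\Psi)\in L^1(\RR^2)$. Such a solution has $|\psi_\pm|\to t_\pm$ at infinity. The winding numbers of its components on large circles form its {\em degree pair} $[n_+,n_-]$, and
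\begin{equation}\label{quant}
\int_{\RR^2}F(\Psi)\,dx=2\pi(n_+^2t_+^2+n_-^2t_-^2)
\end{equation}
(see Lemma~\ref{bmr}). Two solutions are {\em equivalent} if they differ by a rigid motion of the plane and a constant phase in each component.

Alama and Gao \cite{AG1} proved that each degree pair carries exactly one {\em symmetric vortex}
$$
\Psi=\big(f_+(r)e^{in_+\theta},\,f_-(r)e^{in_-\theta}\big),\qquad f_\pm(r)>0\ \text{ for } r>0.
$$
We ask whether there are other vortex solutions with the same degrees. For the classical equation
\begin{equation}\label{GL}
-\Delta u+(|u|^2-1)u=0,
\end{equation}
Mironescu \cite{M} showed that in degree one there are none, even among solutions which do not minimize the energy. The corresponding degree pairs for \eqref{eqns} are $[1,0]$, $[0,1]$ and $[1,1]$. We first show that his theorem persists in degree $[1,0]$ when the coupling is weak.

\begin{prop}\label{weak}
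Given $A_\pm,t_\pm>0$, there exists $B_0>0$ such that, for $|B|\le B_0$, every vortex solution of degree $[1,0]$ is equivalent to the symmetric vortex.
\end{prop}

Our main result is that uniqueness and symmetry are both lost for strong repulsive coupling. Define the {\em symmetry group} $G(\Psi)$ to be the group of orientation-preserving isometries $\rho$ of $\RR^2$ such that $\psi_\pm\circ\rho=c_\pm\psi_\pm$ for some constants $c_\pm$ of modulus one. Equivalent solutions have isomorphic groups, and a nonconstant symmetric vortex has $G(\Psi)=SO(2)$.

\begin{theorem}\label{main}
Let $A_\pm,t_\pm>0$ be given, and assume that either
\begin{enumerate}[{\bf (i)}]
\item $[n_+,n_-]=[n,0]$ with $n\ge1$, or
\item $[n_+,n_-]=[1,1]$ and $A_+\ne A_-$.
\end{enumerate}
Then for every sufficiently large integer $m$ there exists $B_m\in(0,\sqrt{A_+A_-})$ with the following property. For each $B\in(B_m,\sqrt{A_+A_-})$, the system \eqref{eqns} has a vortex solution of degree $[n_+,n_-]$ whose symmetry group is cyclic of order $m$.

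In particular, the number of inequivalent non-symmetric vortex solutions of degree $[n_+,n_-]$ tends to infinity as $B\uparrow\sqrt{A_+A_-}$.
\end{theorem}

The degrees $[0,n]$ and negative degrees follow by exchanging or conjugating components. Thus for every choice of $A_\pm,t_\pm$, the problem in degree $[1,0]$ passes from uniqueness to arbitrarily high multiplicity within the range (H).

The hypothesis $A_+\neq A_-$ in (ii) cannot simply be dropped. In the ``balanced'' case $A_+=A_-$, $t_+=t_-$, any solution of degree $[1,1]$ with a nontrivial symmetry group is symmetric (see the end of Section~\ref{secweak}). We do not decide whether that case has solutions with trivial symmetry group for $B\ne0$, nor whether Proposition~\ref{weak} extends to all $B<0$. Our solutions are local minimizers within a class of maps with dihedral symmetry, and we make no claim about their stability outside that class.

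\medskip

The mechanism is as follows. Near the threshold, and after a dilation, the potential confines $\Psi$ to an ellipsoid in $\CC^2$. This ellipsoid contains harmonic two-spheres, and we insert $m$ of them along a circle. Their Dirichlet energy is conformally invariant, so to leading order it does not depend on the radius. When $m$ is large the ring is thin, and at the scale of the vortex it appears as a jump in the radial profile. The radius and the two values at the jump are selected by a one-dimensional energy $\EE$.

Two facts make the construction work. First, the infimum of $\EE$ in a suitable class lies strictly below its limits as the ring shrinks into the core or escapes to infinity (Proposition~\ref{oned}). Second, the energy of the ring, which is of order $m$, can be bounded from below with an error $o(1)$.

\medskip

Whether \eqref{GL} has non-symmetric solutions of any degree is Open Problem~2.4 of Brezis \cite{Br}. It was recently answered by Chen, Liu, Wei and Yang \cite{CLWY}, who found one of degree $8$ or $9$. For the balanced system, Alama, Bronsard and Mironescu studied vortices of degree $[1,0]$ in \cite{ABM1}. In \cite{ABM2} they proved the symmetry of locally minimizing solutions of degree $[1,1]$ for $B<0$, and for $B>0$ they found non-symmetric solutions of the Dirichlet problem in a disk. Stability and nondegeneracy of the symmetric $[1,1]$ vortex are treated in \cite{AG2,DY}. When $B=0$, one may of course translate the components of that vortex separately. To our knowledge, no other non-symmetric entire vortex solutions with $|n_\pm|\le1$ were known.

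The proof of Proposition~\ref{weak} builds on the identity of \cite{M}. In Theorem~\ref{main} we use the splitting of the energy of Lassoued and Mironescu \cite{LM}, the area bound of Belavin and Polyakov \cite{BP}, and the approach of Kohn and Sternberg \cite{KS} to local minimizers. The idea of producing new solutions by inserting spheres is due to Brezis and Coron \cite{BC}. The number of bumps on a ring was used as a large parameter by Wei and Yan \cite{WY}.

\subsection*{Two-component Bose--Einstein condensates}

For a mixture with masses $m_1,m_2$ and interaction constants $g_1,g_2,g_{12}$, the reduction in \cite{AG1} gives $A_+=m_1g_1/m_2$, $A_-=m_2g_2/m_1$ and $B=g_{12}$. The value $B=\sqrt{A_+A_-}$ is then the miscibility threshold $g_{12}=\sqrt{g_1g_2}$, beyond which the species separate. Degree $[1,0]$ is that of the half-quantum vortex. Theorem~\ref{main} says that a homogeneous mixture just on the miscible side supports many stationary states with this circulation. No trap, rotation or Rabi coupling is needed to hold them together.

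\section{Uniqueness for weak coupling}\label{secweak}

We start with the estimates of Brezis, Merle and Rivi\`ere \cite{BMR}, whose proof applies to each component of the system (see also \cite{ABM1}).

\begin{lemma}\label{bmr}
Let $\Psi$ be a vortex solution. Then $\Psi$ and $\nabla\Psi$ are bounded in terms of $\int F(\Psi)$, locally uniformly in the coefficients satisfying {\rm (H)}. Moreover $|\psi_\pm|\to t_\pm$ at infinity, $\nabla(e^{-in_\pm\theta}\psi_\pm)\in L^2(\{r>1\})$, and \eqref{quant} holds.
\end{lemma}

\begin{proof}
The potential controls $\Psi$ in $L^4$ on every unit disk, hence $\Delta\Psi$ in $L^{4/3}$. Elliptic estimates give the bounds, and then $|\psi_\pm|\to t_\pm$. Each component solves $\Delta\psi=V\psi$ with $V\in L^2\cap L^\infty$. Testing with $\psi$ gives $\int_{r<R}|\nabla\psi|^2\le CR$.

Write $\psi=\rho e^{i(n\theta+\chi)}$ for $r\ge R_0$, with $R_0$ large, and let $H(R)=\int_{R_0<r<R}|\nabla\chi|^2$. The field $\rho^2\nabla(n\theta+\chi)$ is divergence free, with zero flux through circles. We test this equation with $\chi$ minus its mean on $\{r=R\}$. Using $\int\nabla\theta\cdot\nabla\chi=0$, $\rho^2-t^2\in L^2$ and Wirtinger's inequality, we find $H\le\frac23RH'+C$. If $H$ were unbounded it would grow at least like $R^{3/2}$, which is impossible. Thus $\nabla\chi\in L^2$. Testing $\Delta\rho=\rho(V+|\nabla(n\theta+\chi)|^2)$ with a cut-off of $t-\rho$ gives $\nabla\rho\in L^2$.

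Finally, \eqref{quant} is the limit of the Pohozaev identity along radii $R\to\infty$ for which $R\int_{r=R}(|\nabla\rho_\pm|^2+|\nabla\chi_\pm|^2+F)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weak}]
Let $\Psi$ have degree $[1,0]$. Its first component must vanish somewhere, and we translate so that $\psi_+(0)=0$. All constants below are independent of $\Psi$ and of small $B$.

{\bf Step 1:} If $|B|$ is small, then $|\psi_-|\ge t_-/2$.

Otherwise take counterexamples with $B\to0$. By Lemma~\ref{bmr}, subsequences of $\psi_+$ and of suitable translates of $\psi_-$ converge to solutions of the decoupled equations with finite, nonzero potential energies. By \eqref{quant} with $B=0$, these energies are at least $2\pi t_+^2$ and $2\pi t_-^2$. Fatou's lemma then contradicts $\int F(\Psi)=2\pi t_+^2$.

It follows that $\psi_-=|\psi_-|e^{i\chi}$ in $\RR^2$, with $\nabla\chi\in L^2$ and $\operatorname{div}(|\psi_-|^2\nabla\chi)=0$. Hence $\chi$ is constant, and we may assume $\psi_->0$.

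{\bf Step 2:} Let $f_\pm$ be the symmetric profiles and $\kappa_\pm=rf_\pm'/f_\pm$. We recall from \cite[Theorems 1.2 and 3.2]{AG1} that $f_+'\ge0$, and that $f_\pm=t_\pm+O(r^{-2})$, $f'_\pm=O(r^{-3})$ uniformly for small $B$. By compactness and uniqueness, the symmetric vortex converges smoothly on compact sets to the decoupled one as $B\to0$. Therefore
\begin{gather*}
f_+\ge c\min\{r,1\},\qquad \kappa_+\ge c\ \text{ on }(0,1],\qquad f_-\ge c,\\
f_\pm+|f_-'|+|\kappa_-|+r|f_+^2-t_+^2|\le C.
\end{gather*}
Set
$$
w=\frac{\psi_+}{f_+},\quad v=\frac{\psi_-}{f_-},\quad \zeta=|w|^2-1,\quad \xi=f_+^2\zeta,\quad y=f_-^2(v^2-1).
$$
These functions are bounded, and $v\ge c$. By Lemma~\ref{bmr} there is a sequence of radii along which all boundary terms at infinity below tend to zero. Integrals over $\RR^2$ are understood as limits along it.

We have $\operatorname{div}(f_-^2\nabla v)=f_-^2(A_-y+B\xi)v$. Multiplying by $v-1$ gives
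\begin{equation}\label{yest}
\|\nabla v\|_{L^2}+\|y\|_{H^1}\le C|B|\,\|\zeta\|_{L^2}.
\end{equation}
Multiplying instead by $2rv_r$ gives
\begin{equation}\label{ypoh}
B\int\xi\,ry_r=\int\Big[2\kappa_-f_-^2|\nabla v|^2+A_-(1+2\kappa_-)y^2+2B\kappa_-\xi y\Big]=O(B^2)\|\zeta\|_{L^2}^2.
\end{equation}

{\bf Step 3:} In the variable $s=\ln r$,
$$
w_{ss}+2\kappa_+w_s+w_{\theta\theta}+w=e^{2s}(A_+f_+^2\zeta+By)w.
$$
As in \cite{M}, we take the scalar product with $2w_s$ and integrate. The boundary term $\int_0^{2\pi}(|w_s|^2-|w_\theta|^2+|w|^2)\,d\theta$ vanishes as $s\to-\infty$, because $\psi_+(0)=0$ implies $w\to ae^{i\theta}+be^{-i\theta}$ in $C^1$. We obtain
\begin{equation}\label{mir}
\int\Big[4\kappa_+|w_r|^2+A_+(1+\kappa_+)f_+^2\zeta^2\Big]=B\int y\,r\zeta_r.
\end{equation}
The right side equals
$$
-\frac{B}{t_+^2}\int\xi\,ry_r-B\int\zeta\Big[2y+\Big(1-\frac{f_+^2}{t_+^2}\Big)ry_r\Big],
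$$
which is at most $CB^2\|\zeta\|_{L^2}^2$ by \eqref{yest} and \eqref{ypoh}. The left side is at least $c\|\zeta\|^2_{L^2}$. To see this near the origin, apply the inequality $\|h\|_{L^2}\le\|rh_r\|_{L^2}$ to a cut-off of $\zeta$, and use $|\zeta_r|\le C|w_r|$.

For small $B$ we conclude that $\zeta=y=0$, and then $w_r=0$ for $r<1$. Thus $w=ae^{i\theta}+be^{-i\theta}$ there, and $|w|=1$ forces $ab=0$. By unique continuation this formula holds everywhere. Since the degree is one, $b=0$.
\end{proof}

In the balanced case with degree $[1,1]$ we have $f_+=f_-=f$ and $\kappa=rf'/f>0$. Suppose both components of a solution vanish at the origin. Adding the identities \eqref{mir} for $w_\pm=\psi_\pm/f$ gives
$$
\int\Big[4\kappa\big(|\partial_rw_+|^2+|\partial_rw_-|^2\big)+(1+\kappa)f^2\big(A_+\zeta_+^2+A_-\zeta_-^2+2B\zeta_+\zeta_-\big)\Big]=0,
$$
so the solution is symmetric (compare \cite{ABM2}). If $G(\Psi)$ contains a rotation by an angle $\vartheta\notin2\pi\ZZ$, the behavior on large circles shows that $c_\pm=e^{i\vartheta}\neq1$. Both components then vanish at its center. This justifies the comment following Theorem~\ref{main}.

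\section{The limiting profile}

From now on we are in case (i) or (ii) of Theorem~\ref{main}. In case (ii) we exchange the components if necessary so that $A_+>A_-$. Put
$$
\alpha_\pm=\sqrt{A_\pm},\qquad B=(1-\eps^2)\alpha_+\alpha_-,\qquad 0<\eps<1,
$$
and replace $\Psi(x)$ by $\Psi(x/\eps)$. For $v\in\CC^2$ write $v^{(2)}=(|v_+|^2,|v_-|^2)$. The potential $F(\Psi)$ becomes $Q_\eps(\Psi^{(2)}-t^{(2)})$, where
$$
Q_\eps(y)=(\eps^{-2}-1)(\alpha\cdot y)^2+Q_0(y),\qquad Q_0(y)=A_+y_+^2+A_-y_-^2.
$$
As $\eps\to0$ the relevant sets are the ellipsoids and the ellipse
$$
\Sigma=\{v\in\CC^2:\ \alpha\cdot v^{(2)}=\alpha\cdot t^{(2)}\},\qquad \Sigma_0=\Sigma\cap(\CC\times\RR),\qquad\Gamma=\Sigma\cap\RR^2.
$$
The two points of $\Gamma$ with $v_+=0$ are the {\em poles}, and the four points $(\pm t_+,\pm t_-)$ are the {\em wells}. For $v\in\Gamma$ let $W(v)=\frac14Q_0(v^{(2)}-t^{(2)})$, and
$$
P(v)=n|v_+|\ \text{ in case (i)},\qquad P(v)=\gamma|v_-|\ \text{ in case (ii)},
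$$
where $\gamma=(1-\alpha_-/\alpha_+)^{1/2}\in(0,1)$. In both cases $\sum_\pm n_\pm^2v_\pm^2-P(v)^2$ is constant on $\Gamma$. Let $v_0$ be the zero of $P$ in the closed first quadrant, and let $\sigma$ denote arclength on $\Gamma$, measured from $v_0$ into that quadrant.

We use the variable $s=\ln r$, and primes now denote $d/ds$. Let $f^\eps(s)$ be the profile of the symmetric vortex, and $\kappa^\eps_\pm=(f^\eps_\pm)'/f^\eps_\pm$. With $f$ and $\kappa_\pm$ their limits, given by the next lemma, we define for $g\in H^1((a,b);\Gamma)$ and $v\in\CC^2$
\begin{align*}
E(g;a,b)&=\int_a^b\Big[\tfrac12|g'|^2+\tfrac12P(g)^2+e^{2s}W(g)\Big]ds,\\
I(g;a,b)&=\int_a^b\Big[\tfrac12\sum_\pm(g_\pm'-\kappa_\pm g_\pm)^2+\tfrac14e^{2s}Q_0(g^{(2)}-f^{(2)})\Big]ds,\\
\beta_s(v)&=\tfrac12\sum_\pm\kappa_\pm(s)\big(|v_\pm|^2-f_\pm(s)^2\big).
\end{align*}

\begin{lemma}\label{profile}
As $\eps\to0$, $f^\eps$ converges in $C^1_{loc}(\RR)$ to a smooth map $f:\RR\to\Gamma$ with positive components. The functions $\kappa_\pm=f_\pm'/f_\pm$ are bounded, $\int_\RR e^{2s}|f-t|^2ds<\infty$, and
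\begin{equation}\label{split}
I(g;a,b)=E(g;a,b)-E(f;a,b)+\beta_a(g(a))-\beta_b(g(b)).
\end{equation}
As $s\to+\infty$ we have $f\to t$ and $\kappa_\pm\to0$. Moreover $E(f;-\infty,0)<\infty$, and as $s\to-\infty$ we have $f\to v_0$ and
\begin{equation}\label{beta}
-o(1)\le\beta_s(v)\le CP(v)^2+o(1)\qquad\text{uniformly for }v\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1:} Compactness. Let $N=\alpha\cdot((f^\eps)^{(2)}-t^{(2)})$ and $F_\eps=Q_\eps((f^\eps)^{(2)}-t^{(2)})$. The profile equations read
\begin{equation}\label{ode}
(f^\eps_\pm)''=\Big(n_\pm^2+e^{2s}\big[(\eps^{-2}-1)\alpha_\pm N+A_\pm((f_\pm^\eps)^2-t_\pm^2)\big]\Big)f_\pm^\eps.
\end{equation}
Multiplying by $(f^\eps_\pm)'$, adding and integrating, we get
\begin{equation}\label{first}
|(f^\eps)'|^2=\sum_\pm n_\pm^2(f^\eps_\pm)^2+\tfrac12e^{2s}F_\eps-\int_{-\infty}^se^{2s'}F_\eps\,ds'.
\end{equation}
By \eqref{quant}, $\int_\RR e^{2s}F_\eps\,ds$ does not depend on $\eps$. So on compact intervals $f^\eps$ is bounded in $L^4$, then in $H^1$ by \eqref{first}, and $N\to0$ uniformly. There \eqref{first} also gives $|(f^\eps)'|^2\le C+C\eps^{-2}N^2$, and hence
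$$
N''=\eps^{-2}\Big(2e^{2s}\sum_\pm A_\pm(f^\eps_\pm)^2+o(1)\Big)N+O(1).
$$
The factor in parentheses is locally bounded below by a positive constant, so the maximum principle yields $N=O(\eps^2)$ locally.

Thus $f^\eps$ is bounded in $C^2_{loc}$. A subsequence converges in $C^1_{loc}$ to a map $f:\RR\to\Gamma$ with $f_\pm\ge0$, $\int e^{2s}|f-t|^2<\infty$, and
\begin{equation}\label{ode0}
f_\pm''=\big(n_\pm^2+\lambda(s)\alpha_\pm+e^{2s}A_\pm(f_\pm^2-t_\pm^2)\big)f_\pm,\qquad\lambda\in L^\infty_{loc}.
\end{equation}
A component with a zero would vanish identically, contrary to the integral bound. Hence $f_\pm>0$. Identity \eqref{split} follows from \eqref{ode0} and
\begin{equation}\label{picone}
(g_\pm'-\kappa_\pm g_\pm)^2=(g_\pm')^2+\frac{f_\pm''}{f_\pm}g_\pm^2-(\kappa_\pm g_\pm^2)',
\end{equation}
on subtracting the same formula for $g=f$. The multiplier $\lambda$ drops out because $\alpha\cdot(g^{(2)}-f^{(2)})=0$.

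{\bf Step 2:} The two ends. By \eqref{ode0}, the coordinate $\sigma(s)$ of $f(s)$ solves
\begin{equation}\label{sigma}
\sigma''=\tfrac12(P^2)_\sigma+e^{2s}W_\sigma,
\end{equation}
so $f$ is smooth. In the variable $r$ this is $\sigma_{rr}+\sigma_r/r=W_\sigma+O(r^{-2})$. Thus $\sigma_r$ is bounded for $r\ge1$, and the integral bound gives $f\to t$. Since $W_{\sigma\sigma}>0$ at $t$, comparison with $Cr^{-2}$ gives $f-t=O(r^{-2})$. It follows that $\sigma_r=O(r^{-2})$ and $\kappa_\pm\to0$.

For the other end, let $g$ agree with $f$ at $s=a<-2$ and at $s=0$, equal $v_0$ on $[a+1,-1]$, and be affine in arclength in between. Since $I\ge0$, \eqref{split} gives $E(f;a,0)\le E(g;a,0)\le C$. Hence $E(f;-\infty,0)<\infty$ and $f\to v_0$. Both $P^2$ and $W$ are even in $\sigma$, so by \eqref{sigma} the ratio $\sigma''/\sigma$ has a positive limit at $-\infty$. Consequently $0<\sigma'\le C\sigma$ near $-\infty$. The component of $f$ that vanishes at $v_0$ therefore has $0\le\kappa\le C$ there, and the other has $\kappa\to0$. This proves \eqref{beta} and the boundedness of $\kappa_\pm$.

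{\bf Step 3:} The limit is unique. If $\tilde f$ is another one, add \eqref{split} with $g=\tilde f$ to the same identity with $f$ and $\tilde f$ exchanged. The terms $E$ cancel, and the boundary terms vanish as $a\to-\infty$, $b\to\infty$. Hence $I(\tilde f;-\infty,\infty)=0$ and $\tilde f=f$.
\end{proof}

\section{Profiles with a jump}

For $v\in\Sigma_0$ let
$$
K(v)=\frac{n_+}{2\pi}\,\text{area}\{u\in\Sigma_0:\ u_->v_-\}.
$$
Let $k$ be the value of $K$ on the equator $v_-=0$, so that $K$ equals $0$ and $2k$ at the poles. Along $\Gamma$ we have $|K_\sigma|=n_+|v_+|$, and $K(t)$ is the least value of $K$ at a well.

A {\em broken profile} with jump at $\tau\in\RR$ is a map $g\in H^1_{loc}(\RR\setminus\{\tau\};\Gamma)$ with
$$
I(g):=I(g;-\infty,\tau)+I(g;\tau,\infty)<\infty.
$$
It has one-sided limits $p=g(\tau-)$ and $q=g(\tau+)$. Integrals across $\tau$ always mean the sum of the integrals on the two sides. We define
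$$
\EE(g)=I(g)+\beta_\tau(p)-\beta_\tau(q)+K(q)-K(p),
$$
and note that
\begin{equation}\label{EI}
|\EE(g)-I(g)|\le C|p-q|.
\end{equation}
The term $K(q)-K(p)$ will come from the interaction of the ring with the circulation of the vortex.

\begin{prop}\label{oned}
There exist $T_0<T_1<T_2$, $\EE_1<0$, $c_0>0$ and $\ell\in\{0,-\infty\}$ with the following properties. Call a broken profile {\em admissible} if $\tau\ge T_1$ and $g_-(T_0)\ge\ell$. Then:
\begin{enumerate}[{\bf (a)}]
\item Some admissible profile satisfies $\EE(g)<\EE_1$ and has $|g_\pm|=f_\pm$ outside a compact interval.
\item Every admissible profile with $\EE(g)\le\EE_1$ satisfies
$$T_1<\tau<T_2,\qquad g_-(T_0)>\ell,\qquad |p-q|\ge c_0.$$
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1:} The ends of a profile. On a unit interval near $s\ge0$ which avoids $\tau$, we have $\int|g'|^2\le C$ and $\int\dist(g,\text{wells})^2\le Ce^{-2s}$. Therefore
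\begin{equation}\label{wells}
\dist(g(s),\text{wells})\le Ce^{-s/2}\qquad(s\ge0,\ s\ne\tau),
\end{equation}
where $C$ depends only on a bound for $I(g)$. So $g$ tends to a well $g(\infty)$, and by integrability
\begin{equation}\label{liminf}
\liminf_{s\to\infty}e^s\big(|g(s)-g(\infty)|+|f(s)-t|\big)=0.
\end{equation}
By \eqref{split}, $E(g;-\infty,\tau)<\infty$, so at $-\infty$ the profile tends to a zero of $P$. Using \eqref{beta} we obtain, for all $b>\tau$,
\begin{multline}\label{Eform}
\EE(g)=E(g;-\infty,b)-E(f;-\infty,b)+K(q)-K(p)\\
-\beta_b(g(b))+I(g;b,\infty).
\end{multline}
We may also replace each far end of $g$ by one of $(\pm f_+,\pm f_-)$, with an arbitrarily small change in $\EE$. It suffices to interpolate the difference in arclength linearly over a unit interval, chosen at $+\infty$ according to \eqref{liminf}.

{\bf Step 2:} A strict inequality at $+\infty$. Let $h:\RR\to\Gamma$ be a profile without jump, with $I(h)<\infty$. We claim that there are arbitrarily large $\tau$, and broken profiles $g$ equal to $h$ on $(-\infty,\tau)$, such that
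\begin{equation}\label{gain}
\EE(g)<I(h)+K(t)-K(h(\infty)).
\end{equation}
Take $\tau\to\infty$ along a sequence realizing \eqref{liminf} for $h$, and fix a small $\eta>0$. For $s>\tau$, obtain $g(s)$ by moving $f(s)$ along $\Gamma$, in the direction of decreasing $K$, through the distance
$$
\xi(s)=\eta e^{-\tau}\max\{0,\,1-e^{\tau}(s-\tau)\}.
$$
Then $|g_\pm'-\kappa_\pm g_\pm|\le|\xi'|+C\xi$, so $I(g;\tau,\infty)\le C\eta^2e^{-\tau}$. Since $\kappa_\pm\to0$ and $p^{(2)}-q^{(2)}=O(e^{-\tau})$, we have $\beta_\tau(p)-\beta_\tau(q)=o(e^{-\tau})$. Hence
$$
\EE(g)\le I(h)+K(t)-K(h(\infty))-\big(n_+t_+\eta-C\eta^2+o(1)\big)e^{-\tau},
$$
which proves the claim.

{\bf Step 3:} A lower bound at $-\infty$. Consider broken profiles with $\EE(g)\le0$ and $\tau\to-\infty$. By \eqref{EI} and \eqref{split}, $E(g;\tau,\tau/2)\le C$. So there is $b\in(\tau,\tau/2)$ with $P(g(b))\to0$. For this $b$, \eqref{Eform} and \eqref{beta} give
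\begin{equation}\label{low}
\EE(g)\ge\int_{-\infty}^bP(g)|g'|\,ds+K(q)-K(p)-o(1).
\end{equation}

In the next two steps we choose $T_0,T_1,\ell$ so that the infimum $\EE_*$ of $\EE$ over admissible profiles satisfies, for some $c>0$,
\begin{equation}\label{barrier}
\left.
\begin{gathered}
\EE_*<0,\quad\text{and}\quad \EE(g)\ge\EE_*+c\\
\text{for admissible $g$ with $\tau=T_1$ or $g_-(T_0)=\ell$.}
\end{gathered}\right\}
\end{equation}

{\bf Step 4:} Proof of \eqref{barrier} in case (i). By \eqref{low}, $\EE(g)\ge-2k-o(1)$ as $\tau\to-\infty$. If some broken profile has $\EE<-2k$, we take $\ell=-\infty$, $T_1$ sufficiently negative, and any $T_0<T_1$.

Assume therefore that $\EE\ge-2k$ for all broken profiles, and take $\ell=0$. Step 2 with $h=f$ gives a profile $g^0$ with $\EE(g^0)<0$, which is admissible whenever $T_1$ lies below its jump.

In case (i), $P(g)|g'|=|K(g)'|$, and $g$ starts at a pole. If $g_-(T_0)\ge0$ then $K(g(T_0))\le k$. So the variation of $K(g)$ on $(-\infty,T_0)$ is at least $K(g(T_0))$, from whichever pole $g$ starts. Its variation on $(-\infty,\tau)$ is then at least $K(p)$. Now \eqref{low} shows that $\EE(g)\ge-o(1)$ as $\tau\to-\infty$, uniformly in $T_0<\tau$. We fix $T_1$ so negative that $\EE(g)\ge\frac12\EE(g^0)$ for admissible $g$ with $\tau=T_1$.

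Next let $T_0\to-\infty$, and consider admissible profiles with $g_-(T_0)=0$ and $\EE(g)\le0$. As in Step 3, there is $b\in(T_0,T_0/2)$ at which $g$ is within $o(1)$ of a pole. On $(-\infty,b)$ the profile goes from a pole to the equator and on to that point. So \eqref{split} and \eqref{beta} give $I(g;-\infty,b)\ge2k-o(1)$. Replace $g$ on $(-\infty,b-1)$ by $(f_+,\pm f_-)$, with the sign of $g_-(b)$, and interpolate on $(b-1,b)$. The new profile $\tilde g$ satisfies
$$
-2k\le\EE(\tilde g)\le\EE(g)-2k+o(1).
$$
Thus $\EE(g)\ge-o(1)$, and \eqref{barrier} holds once $T_0$ is sufficiently negative.

{\bf Step 5:} Proof of \eqref{barrier} in case (ii). We take $\ell=-\infty$. On the closed first quadrant of $\Gamma$ set
$$
\Lambda(\sigma)=\int_0^\sigma P,\qquad L(\sigma)=\int_0^\sigma v_+=|K-k|,\qquad\mu=\min(\Lambda-L).
$$
As $(\Lambda-L)_\sigma=\gamma v_--v_+$, the minimum is negative and is attained at an interior point $\bar\sigma$. Extend $\Lambda$ to $\Gamma$ by reflection in both axes. The integral in \eqref{low} is at least $\Lambda(p)+\Lambda(q)-o(1)$, so $\EE(g)\ge2\mu-o(1)$ as $\tau\to-\infty$. It is therefore enough to find one profile with $\EE(g)<2\mu$.

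Let $z$ solve $z'=-P(z)$ with $z(0)=\bar\sigma$. It decays exponentially. For very negative $\tau$, let $s_1>\tau$ be the first point at which $z(s-\tau)$ equals the coordinate $\sigma(s)$ of $f(s)$, and let $\sigma_1>0$ be the common value. For fixed $s$ we have $z(s-\tau)\to0<\sigma(s)$ as $\tau\to-\infty$, so $s_1\to-\infty$.

We define $g$ as follows. On $(\tau,s_1)$ it is the point with coordinate $z(s-\tau)$. On $(-\infty,\tau)$ it is the image under $v_-\mapsto-v_-$ of the point with coordinate $z(\tau-s)$. On $(s_1,\infty)$ it equals $f$. Then $K(q)-K(p)=-2L(\bar\sigma)$, and
$$
\int_{-\infty}^{s_1}\tfrac12\big(|g'|^2+P(g)^2\big)\,ds=2\Lambda(\bar\sigma)-\Lambda(\sigma_1).
$$
We use \eqref{Eform} with $b=s_1$. Since $|W(\sigma)-W(0)|\le C\sigma^2$, and $\sigma(s)\le z(s-\tau)$ on $(\tau,s_1)$, we get
$$
\EE(g)\le2\mu-\Lambda(\sigma_1)+Ce^{2\tau}+C\int_\tau^{s_1}e^{2s}z(s-\tau)^2\,ds.
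$$
Now $P(\sigma)\le\gamma\sigma$, so $z(s-\tau)\le\sigma_1e^{\gamma(s_1-s)}$ on $[\tau,s_1]$. Because $\gamma<1$, the last integral is at most $Ce^{2s_1}\sigma_1^2$. The same inequality at $s=\tau$ gives $e^{2\tau}\bar\sigma^2\le e^{2s_1}\sigma_1^2$. Finally $\Lambda(\sigma_1)\ge c\sigma_1^2$, and so
$$
\EE(g)\le2\mu-(c-Ce^{2s_1})\sigma_1^2<2\mu
$$
when $\tau$ is sufficiently negative.

{\bf Step 6:} Conclusion. Suppose that admissible profiles $g_j$ satisfy $\EE(g_j)\to\EE_*$ and $\tau_j\to\infty$. By \eqref{EI}, $I(g_j)$ is bounded. A subsequence converges locally uniformly to a profile $h$ without jump, with $I(h)\le\liminf I(g_j)$ and $h_-(T_0)\ge\ell$. By \eqref{wells}, $g_j$ stays near a single well between a fixed large value of $s$ and $\tau_j$. Hence $p_j\to h(\infty)$. By \eqref{wells} again, $K(q_j)\ge K(t)-o(1)$. Since $\kappa_\pm(\tau_j)\to0$, we find
$$
\EE_*\ge I(h)+K(t)-K(h(\infty)).
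$$
But then \eqref{gain} yields an admissible profile with $\EE<\EE_*$, which is absurd.

Together with \eqref{barrier}, this shows that the first two conclusions of (b) hold for some $T_2$ and some $\EE_1\in(\EE_*,0)$. The third follows from \eqref{EI} and $\EE_1<0$. Statement (a) follows from $\EE_1>\EE_*$ and Step 1.
\end{proof}

\section{Harmonic spheres}

Let $Z=\RR\times(\RR/2\pi\ZZ)$, with coordinates $(s,\theta)$. We write $\av{\,\cdot\,}$ for the average over $\theta$, and use a dot for real scalar products. Let $X$ be the space of $u\in H^1_{loc}(Z;\CC^2)$ such that
$$
u(s,-\theta)=\overline{u(s,\theta)},\qquad\text{and $u_-$ is real in case (i)}.
$$
For $u\in X$ the average $\av u$ is real. We set
\begin{gather*}
D(u;a,b)=\frac12\int_a^b\av{|\nabla u|^2}ds,\qquad h_u(s)=\av{|u_\theta|^2},\\
M(u;a,b)=\int_a^b\sum_\pm n_\pm\av{iu_\pm\cdot\partial_\theta u_\pm}ds,
\end{gather*}
and omit $a,b$ when the interval is $\RR$. Expanding in Fourier series, we see that $M$ is a bounded quadratic form in $u_\theta\in L^2$.

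Let $\Pi:\CC\cup\{\infty\}\to\Sigma_0$ be a conformal parametrization of this surface of revolution, of the form $\Pi(\rho e^{i\phi})=(\Pi_+(\rho)e^{i\phi},\Pi_-(\rho))$ with $\Pi_+\ge0$ and $K(\Pi(0))=0$. It induces a complex structure, given by a rotation $\mathcal R(v)$ of each tangent plane through a right angle. We regard $\mathcal R$ as a smooth matrix-valued function. The definition of $K$ gives $\mathcal R\nabla K=n_+(iv_+,0)$.

A {\em bubble} is a map
$$
U(s,\theta)=\Pi\big(\Theta(e^{s+i\theta})\big),\qquad\Theta\in PSL_2(\RR),
$$
where $\Theta$ acts as a M\"obius transformation. It belongs to $X$, and $\Im U_+$ has the sign of $\sin\theta$. It converges exponentially to distinct points $p,q\in\Gamma$ as $s\to-\infty$ and $s\to+\infty$, respectively. Each ordered pair $p\ne q$ determines a bubble, uniquely up to translation in $s$. Since $U_\theta=\mathcal RU_s$, we have $n_+\,iU_+\cdot\partial_\theta U_+=\partial_sK(U)$. Hence
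\begin{equation}\label{bubble}
D(U)=S:=\frac{\text{area}(\Sigma_0)}{2\pi},\qquad M(U)=K(q)-K(p).
\end{equation}

We compare a general $\Sigma$-valued map $u\in X$ with the $\Sigma_0$-valued map
$$
\hat u=\Big(\Re u_++i\operatorname{sgn}(\sin\theta)\Big[(\Im u_+)^2+\frac{\alpha_-}{\alpha_+}(\Im u_-)^2\Big]^{1/2},\ \Re u_-\Big).
$$
As $\Im u$ vanishes for $\theta=0$ and $\theta=\pi$, we have $\hat u\in X$. Also $\av{\hat u}=\av u$, and $\hat U=U$ for a bubble. No partial derivative of $\hat u$ is longer than that of $u$, because $\Im u_-=0$ in case (i) and $\alpha_-<\alpha_+$ in case (ii). Define the signed area and the Cauchy--Riemann defect by
$$
\mathcal A(u;a,b)=\int_a^b\av{\mathcal R(\hat u)\hat u_s\cdot\hat u_\theta}ds,\qquad \omega_u=\hat u_s+\mathcal R(\hat u)\hat u_\theta.
$$

\begin{lemma}\label{area}
For $\Sigma$-valued $u\in X$ and almost all $a<b$,
\begin{gather}
D(u;a,b)\ge D(\hat u;a,b)=\mathcal A(u;a,b)+\frac12\int_a^b\av{|\omega_u|^2}ds,\label{bog}\\
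\dist\big(\mathcal A(u;a,b),\,S\ZZ\big)\le C\big(h_u(a)+h_u(b)\big),\label{integer}\\
\big|\av u(b)-\av u(a)\big|\le\int_a^b\big(Ch_u+\av{|\omega_u|}\big)\,ds.\label{neck}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{bog}, expand $|\omega_u|^2$. In \eqref{integer} we may assume that $h_u(a)$ and $h_u(b)$ are small. The loop $\hat u(a,\cdot)$ then lies within $Ch_u(a)^{1/2}$ of a point. Linear interpolation on a cylinder of unit length, followed by projection onto $\Sigma_0$, joins it to that point with energy at most $Ch_u(a)$. Doing the same at $b$, we obtain an $H^1$ map from a sphere to $\Sigma_0$. Such a map has integer degree \cite{BC}, which gives \eqref{integer}. Finally, since $\av{\hat u_\theta}=0$,
$$
\av u'=\av{\omega_u}-\av{\big(\mathcal R(\hat u)-\av{\mathcal R(\hat u)}\big)\hat u_\theta},
$$
and \eqref{neck} follows from Poincar\'e's inequality on the circle.
\end{proof}

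On $X$ we use the metric
$$
\dist(u,v)=\int_\RR e^{-|s|}\av{\min\{1,|u-v|\}}ds.
$$
With $c_0$ from Proposition~\ref{oned}, we fix a family $\KK$ of bubbles, given by a compact subset of $PSL_2(\RR)$, which contains a translate of every bubble with $|p-q|\ge c_0$.

\begin{lemma}\label{rigid}
There exists $\delta>0$ such that every $\Sigma$-valued $u\in X$ with $D(u)\le S$ and $\dist(u,\KK)\le\delta$ is a bubble.
\end{lemma}

\begin{proof}
If not, there are maps $u_j$ which are not bubbles, satisfy $D(u_j)\le S$, and converge in $L^2_{loc}$ to some $U\in\KK$. Then $\hat u_j\to U$ in $L^2_{loc}$ and $D(\hat u_j)\le D(U)$, so $\nabla\hat u_j\to\nabla U$ strongly in $L^2(Z)$. By \eqref{integer}, $\mathcal A(u_j)\in S\ZZ$, and therefore $\mathcal A(u_j)=S$ for large $j$.

Now \eqref{bog} gives $\omega_{u_j}=0$ and $D(u_j)=D(\hat u_j)$. Thus $\hat u_j$ is weakly holomorphic with finite energy. It is therefore weakly harmonic, and extends smoothly to the Riemann sphere (see \cite{He}). Having degree one, it is a M\"obius transformation followed by $\Pi$. By its symmetry and the sign of its imaginary part, it is a bubble.

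In case (ii), the equality $D(u_j)=D(\hat u_j)$ and $\alpha_-<\alpha_+$ force the second component of $u_j$ to be real, as it already is in case (i). The imaginary parts of the first components of $u_j$ and $\hat u_j$ then have ratio $\pm1$. This ratio is in $H^1_{loc}$ on $\{0<\theta<\pi\}$, hence constant. Since $u_j\to U$, it equals $1$ for large $j$. So $u_j$ is a bubble, a contradiction.
\end{proof}

\section{Existence of non-symmetric vortices}

Let $m\ge4n_+$, and let $X_m$ consist of the maps $\Phi=(\varphi_+,\varphi_-)\in X$ which have period $2\pi/m$ in $\theta$. We look for solutions of the rescaled system in the form
\begin{equation}\label{ansatz}
\psi_\pm(e^{s+i\theta})=e^{in_\pm\theta}\varphi_\pm(s,\theta),\qquad\Phi\in X_m.
\end{equation}
The energy relative to the symmetric vortex is
\begin{multline*}
J_\eps(\Phi)=\int_\RR\Big\langle\sum_\pm\Big[\tfrac12|\partial_s\varphi_\pm-\kappa^\eps_\pm\varphi_\pm|^2+\tfrac12|\partial_\theta\varphi_\pm|^2+n_\pm\,i\varphi_\pm\cdot\partial_\theta\varphi_\pm\Big]\\
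+\tfrac14e^{2s}Q_\eps\big(\Phi^{(2)}-(f^\eps)^{(2)}\big)\Big\rangle\,ds.
\end{multline*}
Indeed, by \eqref{ode} and the computation \eqref{picone}, its integrand differs from the energy density of $\Psi$ in the coordinates $(s,\theta)$ by an $s$-derivative and a function of $s$ alone. The periodicity gives
\begin{equation}\label{wirt}
\big|\av{i\varphi_\pm\cdot\partial_\theta\varphi_\pm}\big|\le\frac1m\av{|\partial_\theta\varphi_\pm|^2}.
\end{equation}
So the angular terms in $J_\eps$ have average at least $\frac14\av{|\Phi_\theta|^2}$. It follows that $J_\eps$ is nonnegative on every interval of $s$, controls $\Phi$ in $H^1_{loc}$, and is weakly lower semicontinuous.

\begin{lemma}\label{solution}
Let $\Phi\in X_m$ have $J_\eps(\Phi)<\infty$ and be critical with respect to smooth, compactly supported variations in $X_m$. Then \eqref{ansatz} defines a vortex solution of degree $[n_+,n_-]$. If $\av{\varphi_+\sin m\theta}\not\equiv0$, then $G(\Psi)$ is cyclic of order $m$.
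\end{lemma}

\begin{proof}
The equations respect the symmetries defining $X_m$, so $\Psi$ solves them in $\RR^2\setminus\{0\}$. Since $Q_\eps$ is positive definite, the potential energy of $\Psi$ is finite, and $\Psi\in L^4$ near the origin.

If $n_\pm\ge1$, then $\kappa^\eps_\pm\to n_\pm$ as $s\to-\infty$. As $\partial_s\varphi_\pm-\kappa_\pm^\eps\varphi_\pm\in L^2$, variation of constants shows that $\varphi_\pm$ and $\partial_s\varphi_\pm$ lie in $L^2(\{s<0\})$. If $n_-=0$, then $\kappa^\eps_-=O(e^{2s})$, and the $L^4$ bound gives $\partial_s\varphi_-\in L^2(\{s<0\})$. In either case $\Psi\in H^1$ near the origin. A point has zero capacity, so $\Psi$ is a weak solution in $\RR^2$, hence smooth.

By Lemma~\ref{bmr}, $|\varphi_\pm|\to t_\pm$. Since $\Phi_\theta\in L^2(Z)$, the oscillation of $\Phi$ tends to zero on a sequence of circles with $s\to\infty$. So the degree pair is $[n_+,n_-]$, and $\av{\varphi_\pm}\ne0$ on those circles.

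The group $G(\Psi)$ is closed and contains the rotation by $2\pi/m$ about the origin. It preserves the nonzero integrable function $F(\Psi)$, so it contains no nontrivial translation. Taking commutators, we see that all its elements fix the origin. If it contains the rotation by $\vartheta$, then $\varphi_\pm(s,\theta+\vartheta)$ is a constant multiple of $\varphi_\pm(s,\theta)$, and averaging shows that the constant is $1$. Were $G(\Psi)$ of order greater than $m$, then $\Phi$ would have period $2\pi/(jm)$ for some $j\ge2$. This would give $\av{\varphi_+\sin m\theta}\equiv0$.
\end{proof}

For $\Sigma$-valued $\Phi\in X_m$ we define $J_0(\Phi)$ by the same formula as $J_\eps$, with $f$, $\kappa_\pm$ and $Q_0$. We write $J_0(\Phi;a,b)$ for the integral over $(a,b)$. For $a<b$ in a fixed compact interval, an integration by parts gives
\begin{multline}\label{local}
J_0(\Phi;a,b)=D(\Phi;a,b)+M(\Phi;a,b)\\
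+\av{\beta_a(\Phi(a,\cdot))}-\av{\beta_b(\Phi(b,\cdot))}+O(b-a),
\end{multline}
uniformly in $\Phi$ and $m$. We magnify the circle $s=\tau$ by setting
$$
\Phi^\tau(s,\theta)=\Phi(\tau+s/m,\,\theta/m),\qquad\Phi^\tau\in X.
$$
On corresponding intervals, $D(\Phi)=mD(\Phi^\tau)$ and $M(\Phi)=M(\Phi^\tau)$.

\begin{proof}[Proof of Theorem~\ref{main}]
With the constants of Proposition~\ref{oned} and Lemma~\ref{rigid}, let
\begin{gather*}
d(\Phi)=\min_{T_1\le\tau\le T_2}\dist(\Phi^\tau,\KK),\\
\mathcal C_m=\big\{\Phi\in X_m:\ d(\Phi)\le\delta,\ \av{\varphi_-}(T_0)\ge\ell\big\}.
\end{gather*}
Both $d(\Phi)$ and $\av{\varphi_-}(T_0)$ are continuous under weak convergence in $H^1_{loc}$. So $J_\eps$ attains its infimum on $\mathcal C_m$ whenever that infimum is finite. We shall show that, for $m$ large and then $\eps$ small, it is finite and every minimizer satisfies
\begin{equation}\label{open}
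d(\Phi)<\delta,\qquad\av{\varphi_-}(T_0)>\ell,\qquad\av{\varphi_+\sin m\theta}\not\equiv0.
\end{equation}
The constraints are then inactive, and the theorem follows from Lemma~\ref{solution} after undoing the dilation.

{\bf Step 1:} For all large $m$,
\begin{equation}\label{upper}
\limsup_{\eps\to0}\ \inf_{\mathcal C_m}J_\eps\le mS+\EE_1.
\end{equation}

Let $g$ be the profile in Proposition~\ref{oned}(a). By (b), $T_1<\tau<T_2$, $g_-(T_0)>\ell$, and there is $U\in\KK$ with limits $p,q$. Put $\nu=m^{-1/2}$ and
$$
\Phi(s,\theta)=\begin{cases}U(m(s-\tau),m\theta),&|s-\tau|\le\nu,\\ g(s),&|s-\tau|\ge2\nu.\end{cases}
$$
On the two remaining intervals we interpolate linearly in $s$ and project radially onto $\Sigma_0$. These intervals contribute $o(1)$ to $J_0$. Indeed, $U$ converges exponentially at its ends, and
$$
\nu^{-1}|g(\tau+2\nu)-q|^2\le2\int_\tau^{\tau+2\nu}|g'|^2\,ds\to0,
$$
with a similar bound on the left. From \eqref{local} and \eqref{bubble} we get $J_0(\Phi)=mS+\EE(g)+o(1)$. Also $d(\Phi)\to0$.

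Now fix $m$ large, and let
$$
\tilde\varphi_\pm=\frac{f^\eps_\pm}{f_\pm}\varphi_\pm,\qquad\Phi_\eps=\bigg(\frac{\alpha\cdot(f^\eps)^{(2)}}{\alpha\cdot\tilde\Phi^{(2)}}\bigg)^{1/2}\tilde\Phi.
$$
The term of $J_\eps(\Phi_\eps)$ carrying the factor $\eps^{-2}-1$ vanishes identically. Outside a fixed compact interval $\Phi_\eps=(\pm f^\eps_+,\pm f^\eps_-)$, and the whole integrand vanishes there. On that interval $\Phi_\eps\to\Phi$ uniformly and in $H^1$, by Lemma~\ref{profile}. Hence $\Phi_\eps\in\mathcal C_m$ for small $\eps$, and $J_\eps(\Phi_\eps)\to J_0(\Phi)$. This proves \eqref{upper}.

{\bf Step 2:} The limit $\eps\to0$. We argue by contradiction. Suppose that for infinitely many $m$ there are minimizers violating \eqref{open} along a sequence $\eps\to0$. For each such large $m$, a subsequence converges weakly in $H^1_{loc}$ to some $\Phi_m\in\mathcal C_m$. By \eqref{upper}, Lemma~\ref{profile} and $Q_\eps\ge Q_0$, the map $\Phi_m$ is $\Sigma$-valued and
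\begin{equation}\label{bound}
J_0(\Phi_m)\le mS+\EE_1.
\end{equation}
The conditions \eqref{open} are open with respect to this convergence, so no $\Phi_m$ satisfies them all. We now let $m\to\infty$, passing to subsequences as needed.

{\bf Step 3:} The ring converges to a bubble. Choose $\tau_m\in[T_1,T_2]$ attaining $d(\Phi_m)$, with $\tau_m\to\tau$, and let $u_m=\Phi_m^{\tau_m}$. We apply \eqref{local} on $(\tau_m-1,\tau_m+1)$. By \eqref{wirt} and \eqref{bound}, $(m-2n_+)D(u_m;-m,m)\le mS+C$, and so
\begin{equation}\label{Dbound}
D(u_m;-m,m)\le S+\frac Cm.
\end{equation}
Thus $u_m$ converges weakly in $H^1_{loc}$ to a $\Sigma$-valued map $U\in X$ with $D(U)\le S$ and $\dist(U,\KK)\le\delta$. By Lemma~\ref{rigid}, $U$ is a bubble. Denote its limits by $p$ and $q$. Since $D(U)=S$, \eqref{Dbound} implies
\begin{equation}\label{strong}
\mathbf 1_{\{|s|<m\}}\nabla u_m\to\nabla U,\qquad\mathbf 1_{\{|s|<m\}}\nabla\hat u_m\to\nabla U\qquad\text{in }L^2(Z).
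\end{equation}

{\bf Step 4:} The energy of the ring. Fix $\eta\in(0,\frac12)$. The constants $C$ below do not depend on $\eta$. By \eqref{strong}, the integral of $h_{u_m}$ over $\{\eta m<|s|<2\eta m\}$ tends to zero. So there are $a_m\in(-2\eta m,-\eta m)$ and $b_m\in(\eta m,2\eta m)$ with
$$
h_{u_m}(a_m)+h_{u_m}(b_m)=o(1/m).
$$
By \eqref{strong} and \eqref{bubble},
$$
\mathcal A(u_m;a_m,b_m)\to S,\qquad M(u_m;a_m,b_m)\to K(q)-K(p).
$$
Estimate \eqref{integer} improves the first of these to $\mathcal A(u_m;a_m,b_m)=S+o(1/m)$. Then \eqref{bog} and \eqref{Dbound} give
$$
mD(u_m;a_m,b_m)\ge mS-o(1),\qquad\int_{a_m}^{b_m}\av{|\omega_{u_m}|^2}ds\le\frac Cm.
$$
By the Cauchy--Schwarz inequality, $\int_{a_m}^{b_m}\av{|\omega_{u_m}|}ds\le C\sqrt\eta$. Apply \eqref{neck} on $(a_m,-R)$ and $(R,b_m)$, let $m\to\infty$ using \eqref{strong}, and then let $R\to\infty$. Since the oscillation of $u_m$ on the two end circles tends to zero, we obtain
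\begin{equation}\label{ends}
\sup_\theta|u_m(a_m,\theta)-p|+\sup_\theta|u_m(b_m,\theta)-q|\le C\sqrt\eta+o(1).
\end{equation}
Inserting these estimates in \eqref{local}, we arrive at
\begin{multline}\label{ring}
J_0\Big(\Phi_m;\,\tau_m+\frac{a_m}m,\,\tau_m+\frac{b_m}m\Big)\\
\ge mS+K(q)-K(p)+\beta_\tau(p)-\beta_\tau(q)-C\sqrt\eta-o(1).
\end{multline}

{\bf Step 5:} Away from the ring. By \eqref{bound} and \eqref{ring}, the contribution of $\{|s-\tau|>3\eta\}$ to $J_0(\Phi_m)$ is at most
$$
\EE_1-\big[K(q)-K(p)+\beta_\tau(p)-\beta_\tau(q)\big]+C\sqrt\eta+o(1).
$$
This holds for every $\eta$, so a subsequence of $\Phi_m$ converges weakly in $H^1_{loc}(\{s\ne\tau\})$. The periods tend to zero, so the limit $g$ depends only on $s$. By the reflection symmetry it is real, and so it takes values in $\Gamma$. Moreover $\av{\Phi_m}\to g$ locally uniformly in $\RR\setminus\{\tau\}$. Using lower semicontinuity and letting $\eta\to0$, we get
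$$
I(g)+K(q)-K(p)+\beta_\tau(p)-\beta_\tau(q)\le\EE_1.
$$
In particular, $g$ is a broken profile. By \eqref{ends}, for each $\eta$ there is a point of $[\tau+\eta,\tau+2\eta]$ at which $|g-q|\le C\sqrt\eta$. Hence $g(\tau+)=q$, and in the same way $g(\tau-)=p$. Thus $g$ is admissible and $\EE(g)\le\EE_1$.

Proposition~\ref{oned}(b) now gives $T_1<\tau<T_2$, $g_-(T_0)>\ell$ and $|p-q|\ge c_0$. By the last inequality, $U(\cdot+s_0,\cdot)\in\KK$ for some $s_0$. Since $\tau_m+s_0/m\in[T_1,T_2]$ for large $m$, it follows that $d(\Phi_m)\to0$. The second condition in \eqref{open} holds for large $m$ because $g_-(T_0)>\ell$. The third holds because $u_m\to U$ in $L^2_{loc}$ and $\av{\Im U_+\sin\theta}>0$. So $\Phi_m$ satisfies \eqref{open} for large $m$. This contradicts Step 2 and completes the proof.
\end{proof}

\end{document}
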